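\documentclass[12pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\numberwithin{equation}{section}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{con}[equation]{Conjecture}

\theoremstyle{definition}
\newtheorem{rem}[equation]{Remark}
\newtheorem{example}[equation]{Example}
\newtheorem{dfn}[equation]{Definition}

\newcommand{\Cay}{\operatorname{Cay}}
\newcommand{\irr}{\operatorname{irr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm m}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\phi}{\varphi}

\title{Cayley degrees of simple groups of type $A$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a simple algebraic group of type $A_{n-1}$ over an algebraically closed field of characteristic zero, and let $q=p^e$ be a prime power dividing the order of its center. We prove that, for $n\geq e(p+1)q$, every dominant equivariant rational map from $G$ to its Lie algebra has degree at least $q$. In particular, every prime power is the Cayley degree of a simple group. This answers the question of Lemire, Popov and Reichstein whether a Cayley degree can exceed $2$. For $n$ a power of $2$, the Cayley degree of $\SL_n$ is greater than $n/(6\log_2 n)$, so that their upper bound $n-2$ is sharp up to a logarithmic factor.
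\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $k$ be an algebraically closed field of characteristic zero and $G$ be a connected reductive group over $k$ with Lie algebra $\mathfrak g$. The group $G$ acts on itself by conjugation and on $\mathfrak g$ by the adjoint representation. The \textit{Cayley degree} $\Cay(G)$ is the least degree of a dominant $G$-equivariant rational map $G\dashrightarrow\mathfrak g$. For instance, the classical Cayley transform $g\mapsto(1-g)(1+g)^{-1}$ shows that $\Cay(\mathrm{SO}_n)=1$.

Nicole Lemire, Vladimir Popov and Zinovy Reichstein proved in \cite{LPR1} that the simple groups of Cayley degree $1$ are $\SL_3$, $\PGL_n$, $\mathrm{SO}_n$ (with $n\neq2,4$) and $\mathrm{Sp}_{2n}$. In \cite{LPR2} they took up the problem of finding the Cayley degrees of the other simple groups. They obtained the inequality $\Cay(\SL_n)\leq n-2$ for $n\geq3$, and the value $2$ for $G_2$ and for $\mathrm{Spin}_n$ with $n\geq 6$. The lower bounds in these papers come from obstructions to birationality, mainly from the non-rationality of generic tori (see \cite{CK}, and \cite{BKLR} for further developments). Such obstructions exclude only the degree $1$. The question whether any group has Cayley degree greater than $2$ was left open in \cite{LPR2}, and we know of no later example.

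For a positive divisor $z$ of $n\geq2$, we write $G_{n,z}$ for the group $\SL_n/\mu_{n/z}$. It is the simple group of type $A_{n-1}$ with center of order $z$. Its isogeny onto $\PGL_n$ gives $\Cay(G_{n,z})\leq z$. The main result of this article (Theorem \ref{main}) is that for every prime power $q=p^e$ dividing $z$,
$$
\Cay(G_{n,z})\geq q\quad\text{as soon as}\quad n\geq e(p+1)q\,.
$$
When $z$ is a prime power, this determines the Cayley degree for all large $n$ (Corollary \ref{exact}). Thus all prime powers occur as Cayley degrees; for example, $\Cay(\SL_{12}/\mu_4)=3$. For the special linear group we obtain (Corollary \ref{growth})
$$
\frac{n}{6\log_2n}<\Cay(\SL_n)\leq n-2\qquad\text{for } n=4,8,16,\dots,
$$
and we show that $\Cay(\SL_n)$ tends to infinity along a set of integers of density one (Corollary \ref{density}).

The proof goes through a lower bound for the degree of irrationality of certain multinorm tori (Theorem \ref{tori}). We construct on these tori a sequence of unramified symbols modulo $q$. At a closed point of small degree over an iterated Laurent series field, their values are the successive powers of one integer, multiplied by a fixed symbol. Summing over a fiber of a map to an affine space, we get a system of congruences for power sums. This system has no suitable solution if the fiber is small.

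Several ingredients have well-known antecedents. Unramified symbols were used as obstructions to rationality by Colliot-Th\'el\`ene and Ojanguren \cite{CTO}; see also Schreieder's use of relations in Milnor $K$-theory \cite{Sch}. Taking traces along a finite map is the usual way to bound degrees of irrationality by means of differential forms \cite{BDELU}, \cite{CS}, and Newton's identities play a related role in \cite{Voi}. The fact that a few congruences for power sums can force exponentially many variables is the idea behind the counterexamples of Arkhipov and Karatsuba to Artin's conjecture on $p$-adic forms \cite{AK}.

Our method treats one prime at a time. It proves the prime power case of the following statement, which we propose in general.

\begin{con}\label{conj}
Let $z$ be a positive integer. Then $\Cay(G_{n,z})=z$ for every sufficiently large multiple $n$ of $z$.
\end{con}

\section{Milnor $K$-groups with finite coefficients}
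\label{prelim}

We fix a prime $p$ and a power $q=p^e$ with $e\geq1$. All fields contain $k$. For a field $E$ we put
$$H^*(E)=K^M_*(E)/q\,K^M_*(E)\,.$$
Since $-1$ is a $q$-th power, we have $\{b,b\}=\{b,-1\}=0$ for all $b\in E^\times$. The facts on Milnor $K$-groups recalled below can be found in \cite[Chapter 7]{GS}.

A discrete valuation of $E$, trivial on $k$, with residue field $\bar E$ and uniformizer $\pi$, has a residue map $\partial\colon H^{j}(E)\to H^{j-1}(\bar E)$. It is characterized by the formulas
$$
\partial\{\pi,u_2,\dots,u_j\}=\{\bar u_2,\dots,\bar u_j\}\,,\qquad
\partial\{u_1,\dots,u_j\}=0
$$
for units $u_i$. In particular, $\partial(\xi\cdot\{u\})=\partial(\xi)\cdot\{\bar u\}$ for every $\xi\in H^*(E)$ and every unit $u$. Residue maps commute with extensions of valued fields of ramification index $1$.

A finite extension $E'/E$ has a norm map $N_{E'/E}\colon H^*(E')\to H^*(E)$. It is multiplication by $[E':E]$ in degree $0$ and is induced by the usual norm in degree $1$. We extend it additively to finite \'etale $E$-algebras. The norm maps satisfy the projection formula and commute with extension of the base field. We need the reciprocity law in the following form.

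\begin{thm}[{see \cite[\S 7.4]{GS}}]\label{weil}
Let $C$ be a connected smooth projective curve over a field $E$. Then for every $\xi\in H^{j+1}(E(C))$ we have
$$\sum_{P}N_{E(P)/E}(\partial_P\xi)=0\quad\text{in } H^j(E)\,,$$
where $P$ runs over the closed points of $C$.
\end{thm}

Let $\kappa$ be an algebraically closed field and $K=\kappa((t_1))\cdots((t_r))$. This field has a henselian valuation $v$ with residue field $\kappa$ and value group $\Z^r$, such that $v(t_1),\dots,v(t_r)$ is the standard basis. The valuation extends uniquely to every finite extension of $K$. The extension is again henselian with residue field $\kappa$, so all its units are $q$-th powers.

The next two lemmas are the arithmetic input of the proof.

\begin{lemma}\label{norms}
Let $E/K$ be a finite extension and let $a\in E^\times$ not be a $p$-th power. Put $E'=E(\sqrt[q]{a})$. Then $[E':E]=q$, and for every $x\in E'^\times$ there is an integer $c$ such that $\{N_{E'/E}(x)\}=c\{a\}$ in $H^1(E)$.
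\end{lemma}

\begin{proof}
The units of $E$ are $p$-th powers, so $v(a)\notin p\,v(E^\times)$. Therefore $v(\sqrt[q]{a})$ has order $q$ modulo $v(E^\times)$. The index of $v(E^\times)$ in $v(E'^\times)$ is at most $[E':E]\leq q$. Hence $[E':E]=q$, and $v(E'^\times)$ is generated by $v(E^\times)$ and $v(\sqrt[q]{a})$. We can thus write $x=b\,(\sqrt[q]{a})^c\,w^q$ with $b\in E^\times$, $c\in\Z$ and $w\in E'^\times$. The norm of this element is $b^q(\pm a)^cN_{E'/E}(w)^q$.
\end{proof}

\begin{lemma}[{cf. \cite{AK}}]\label{sums}
Let $c_1,\dots,c_d$ be integers, not all divisible by $p$. Assume that
$$c_1^j+\dots+c_d^j\equiv0\pmod q\qquad\text{for } j=1,\dots,J\,.$$
Then $d\geq\min(p,J+1)$. If moreover $J\geq ep-1$, then $d\geq q$.
\end{lemma}

\begin{proof}
Suppose that $d<p$ and $d\leq J$. By Newton's identities, all elementary symmetric functions of $c_1,\dots,c_d$ vanish modulo $p$. Then $\prod_i(Y-c_i)=Y^d$ in $\mathbb F_p[Y]$, contrary to the hypothesis. This proves the first statement.

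The ideals of $\Z_{(p)}[Y]$ generated by $(Y-i)^e$, for $i=0,\dots,p-1$, are pairwise comaximal. So there is a polynomial $g\in\Z_{(p)}[Y]$ of degree at most $ep-1$ with
$$g\equiv0\bmod Y^e\,,\qquad g\equiv1\bmod (Y-i)^e\quad\text{for } i=1,\dots,p-1\,.$$
For an integer $c$, the value $g(c)$ is congruent modulo $q$ to $0$ if $p\mid c$, and to $1$ otherwise. Since $g$ has no constant term, the condition $J\geq ep-1$ gives $\sum_ig(c_i)\equiv0\pmod q$. Hence the number of indices $i$ with $p\nmid c_i$ is a positive multiple of $q$.
\end{proof}

\section{Main results}
\label{results}

For a geometrically integral variety $X$ over a field $E$, we write $\irr(X)$ for its \textit{degree of irrationality}, that is, the least degree of a dominant rational map $X\dashrightarrow\mathbb A_E^{\dim X}$ defined over $E$. We first relate this number to the Cayley degree.

\begin{lemma}[{cf. \cite{LPR1}, \cite{LPR2}}]\label{twist}
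Let $G$ be a connected reductive group over $k$, with maximal torus $T$ and Weyl group $W$. Let $T'$ be the twist of $T$ by a $W$-torsor over a field $E$. Then $\irr(T')\leq\Cay(G)$.
\end{lemma}

\begin{proof}
Let $\phi\colon G\dashrightarrow\mathfrak g$ be dominant and equivariant of degree $d$, and let $\mathfrak t$ be the Lie algebra of $T$. Let $G'\subset G$ consist of the regular semisimple elements $g$ such that $\phi(g)$ is defined and is regular semisimple. This is a dense open $G$-stable subset. If $g\in G'\cap T$, then $\phi(g)$ is fixed by $T$ and so lies in $\mathfrak t$. Conversely, let $g\in G'$ and $\phi(g)\in\mathfrak t$. The maximal torus containing $g$ centralizes the regular element $\phi(g)$, hence equals $T$. Thus $G'\cap T$ is the preimage of $\mathfrak t$ in $G'$.

There is a dense open $G$-stable subset of $\mathfrak g$ whose points have exactly $d$ preimages in $G'$. It meets $\mathfrak t$, because the conjugates of $\mathfrak t$ are dense. Therefore $\phi$ restricts to a dominant $W$-equivariant map $T\dashrightarrow\mathfrak t$ of degree $d$. Twisting preserves the degree, and the twist of $\mathfrak t$ is a vector space over $E$.
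\end{proof}

Let $m\geq3$ be an integer and put $r=m-1$. Consider a field $E$ and elements $a_1,\dots,a_m$, $f_1,\dots,f_m$ of $E^\times$ which satisfy the following relations in $H^*(E)$:
\begin{gather}
\{f_1\}+\dots+\{f_m\}=0\,,\qquad \{a_i,f_i\}=0\quad\text{for } i=1,\dots,m\,,\label{relf}\\
\{a_1\}+\dots+\{a_m\}=0\,.\label{rela}
\end{gather}
For a subset $I\subset\{1,\dots,m\}$ and an index $o\notin I$, we set
$$
\alpha(I,o)=(-1)^{m-o}\{g_1,\dots,\widehat{g_o},\dots,g_m\}\in H^r(E)\,,
$$
where $g_i=f_i$ for $i\in I$ and $g_i=a_i$ for $i\notin I$. The hat marks an omitted entry.

\begin{lemma}\label{symmetry}
The element $\alpha(I,o)$ depends only on the cardinality of $I$.
\end{lemma}

\begin{proof}
Take two indices $o<o'$ and a subset $I$ containing neither of them. Let $\beta$ be the symbol formed, in increasing order, by the entries $g_i$ with $i\neq o,o'$. For every such $i$ we have $\beta\{a_i\}=\beta\{f_i\}=0$, since $\{a_i,a_i\}$, $\{a_i,f_i\}$ and $\{f_i,f_i\}$ all vanish. The two linear relations now give
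$$\beta\{a_{o'}\}=-\beta\{a_o\}\,,\qquad\beta\{f_{o'}\}=-\beta\{f_o\}\,.$$
Put $\varepsilon=(-1)^{o+o'}$. Moving one entry to the last place, we find
$$
\begin{array}{ll}
\alpha(I,o)=\varepsilon\beta\{a_{o'}\}\,,&\alpha(I,o')=-\varepsilon\beta\{a_o\}\,,\\[3pt]
\alpha(I\cup\{o'\},o)=\varepsilon\beta\{f_{o'}\}\,,\quad&\alpha(I\cup\{o\},o')=-\varepsilon\beta\{f_o\}\,.
\end{array}
$$
The two elements in each row are therefore equal. By the first row, the choice of the omitted index does not matter. By the second row, we may replace any element of the subset by any element of its complement.
\end{proof}

\begin{dfn}
For $0\leq j\leq r$ we denote by $\alpha_j$ the common value of the elements $\alpha(I,o)$ with $|I|=j$. Thus
$$\alpha_j=\{f_1,\dots,f_j,a_{j+1},\dots,a_r\}\,.$$
\end{dfn}

\begin{lemma}\label{unramified}
Consider a discrete valuation of $E$, trivial on $k$, for which $a_1,\dots,a_m$ are units. Then $\partial\alpha_j=0$ for all $j\leq m-2$.
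\end{lemma}

\begin{proof}
Write $\{f_i\}=n_i\{\pi\}+\{u_i\}$, where $n_i\in\Z/q$ and $u_i$ is a unit. The ideals of $\Z/q$ form a chain, so there is an index $h$ such that $n_h$ divides every $n_i$. The residue of the relation $\{f_h,a_h\}=0$ is
$$n_h\{\bar a_h\}=0\,.$$
Since $j\leq m-2$, we can choose $I$ and $o\notin I$ with $|I|=j$ and $h\notin I\cup\{o\}$. By Lemma \ref{symmetry} we have $\alpha_j=\pm\gamma\cdot\{a_h\}$, where $\gamma$ is a symbol whose entries are among the $a_i$ and the $f_i$. Expanding $\gamma$, we see that $\partial\gamma$ lies in $\sum_in_iH^*(\bar E)=n_hH^*(\bar E)$. Hence $\partial\alpha_j=\pm\partial(\gamma)\cdot\{\bar a_h\}=0$.
\end{proof}

We now introduce the tori. Let $a_1,\dots,a_m$ be independent variables over $k$, and put
$$F=k(a_1,\dots,a_m)\,,\qquad L_i=F(\sqrt[q]{a_i})\,.$$
Let $z\geq0$ be a multiple of $q$. We define the $F$-torus $S_z\subset\prod_iR_{L_i/F}(\Gm)\times\Gm$ by the equation
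\begin{equation}\label{torus}
N_{L_1/F}(x_1)\cdots N_{L_m/F}(x_m)=\lambda^z\,.
\end{equation}
Fix an integer $l\geq0$ and put $X=S_z\times\Gm^l$. The functions $f_i=N_{L_i/F}(x_i)$ are characters of $X$. Their values at any point of $X$ over any field $E\supset F$ satisfy \eqref{relf}. Indeed, the first relation follows from \eqref{torus}. The second one follows from the projection formula, because $a_i$ is a $q$-th power in $L_i\otimes_FE$.

To obtain \eqref{rela} as well, we extend the base field. Let $s$ be a variable and $\kappa$ be an algebraic closure of $k(s)$. We consider the fields
$$F\subset F'=k(s)((t_1))\cdots((t_r))\subset K=\kappa((t_1))\cdots((t_r))\,,$$
where the first inclusion is given by
$$a_i=t_i\quad\text{for } i\leq r\,,\qquad a_m=s/(t_1\cdots t_r)\,.$$
The product $a_1\cdots a_m=s$ is a $q$-th power in $K$. So at every point $P$ of $X_K$ both \eqref{relf} and \eqref{rela} hold, and we have elements $\alpha_j(P)\in H^r(K(P))$.

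Let $\delta\colon H^r(K)\to H^0(\kappa)=\Z/q$ be the composition of the residue maps with respect to $t_r,\dots,t_1$. For the symbol $\theta=\{t_1,\dots,t_r\}$ we have $\delta(\theta)=\pm1$. Note that $\alpha_0(P)=\theta_{K(P)}$.

\begin{prop}\label{trace}
Let $X'\subset X$ and $U\subset\mathbb A_F^{\dim X}$ be dense open subsets, and let $\phi\colon X'\to U$ be a finite \'etale $F$-morphism. For $u\in U(K)$ put
$$\sigma_j(u)=\sum_{P\in\phi_K^{-1}(u)}N_{K(P)/K}\big(\alpha_j(P)\big)\in H^r(K)\,.$$
Then $\delta(\sigma_j(u))=0$ for all $u\in U(K)$ and all $j$ with $1\leq j\leq m-2$.
\end{prop}

\begin{proof}
We first show that $\sigma_j(u)$ does not depend on $u$. Let $u_0,u_1\in U(K)$ be distinct and let $\ell$ be the line through them. Choose a coordinate $w$ on the projective completion of $\ell$ with a zero at $u_0$ and a pole at $u_1$. The curve $\phi_K^{-1}(\ell\cap U_K)$ is smooth, possibly disconnected. Let $C$ be its smooth completion. Since $\phi$ is finite and \'etale, the divisor of $w$ on $C$ is $\phi_K^{-1}(u_0)-\phi_K^{-1}(u_1)$, and both fibers are reduced.

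On each component of $C$, consider the element $\{w\}\cdot\alpha_j$ at the generic point. At a closed point where $w$ is a unit, its residue is zero by Lemma \ref{unramified}. At a zero or a pole $P$ of $w$, all the $f_i$ are units, so the residue is $\alpha_j(P)$ or $-\alpha_j(P)$ respectively. Applying Theorem \ref{weil} to all components, we get $\sigma_j(u_0)=\sigma_j(u_1)$.

We may therefore assume that $u\in U(F')$. For a point $P$ of the fiber $\phi_{F'}^{-1}(u)$, put
$$\beta(P)=\{f_1(P),\dots,f_j(P),a_{j+1},\dots,a_r\}\in H^r(F'(P))\,.$$
This element is annihilated by $\{a_1\},\dots,\{a_r\}$. Consequently,
$$
\beta(P)\cdot\{s\}=\beta(P)\cdot\{a_m\}
=\{f_1(P)\}\cdot\{f_2(P),\dots,f_j(P),a_{j+1},\dots,a_m\}\,.
$$
Here we use that $j\geq1$. The last symbol is annihilated by $\{f_i(P)\}$ for every $i\geq2$, hence also by $\{f_1(P)\}$ in view of \eqref{relf}. So $\beta(P)\cdot\{s\}=0$.

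Let $\sigma=\sum_PN_{F'(P)/F'}(\beta(P))\in H^r(F')$. Its image in $H^r(K)$ is $\sigma_j(u)$, and the projection formula gives $\sigma\cdot\{s\}=0$ in $H^{r+1}(F')$. Taking the residues of this equality with respect to $t_r,\dots,t_1$, we obtain
$$\delta(\sigma_j(u))\cdot\{s\}=0\quad\text{in } H^1(k(s))\,.$$
The element $\{s\}$ has order $q$ in this group, and the statement follows.
\end{proof}

\begin{prop}\label{values}
Assume that $m\geq e+2$. Let $P$ be a closed point of $X_K$ of degree less than $q$. Then there is an integer $c(P)$ such that
$$\alpha_j(P)=c(P)^j\,\theta_{K(P)}\qquad\text{for } 1\leq j\leq m-e-1\,.$$
\end{prop}

\begin{proof}
Put $E=K(P)$. Any $r$ of the vectors $v(a_1),\dots,v(a_m)$ form a basis of $\Z^r$. As $e\leq r$, any $e$ of the elements $a_i$ are independent in $K^\times/K^{\times p}$. They cannot all become $p$-th powers in $E$, because $[E:K]<p^e$. Hence the set $A$ of indices $i$ with $a_i\notin E^{\times p}$ has more than $m-e$ elements.

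For $i\in A$, the algebra $L_i\otimes_FE$ is the field $E(\sqrt[q]{a_i})$, and Lemma \ref{norms} gives an integer $c_i$ with $\{f_i(P)\}=c_i\{a_i\}$. If $I\subset A$ has $j\leq r$ elements, then by Lemma \ref{symmetry}
\begin{equation}\label{product}
\alpha_j(P)=\Big(\prod_{i\in I}c_i\Big)\alpha_0(P)=\Big(\prod_{i\in I}c_i\Big)\theta_E\,.
\end{equation}
The case $j=1$ shows that $c_i\theta_E$ is the same for all $i\in A$. Let $c(P)$ be any one of these integers $c_i$. We can then replace the factors in \eqref{product} by $c(P)$ one after another.
\end{proof}

\begin{thm}\label{tori}
Let $m\geq3$, let $z\geq0$ be a multiple of $q=p^e$, and let $X=S_z\times\Gm^l$ with $l\geq0$.
\begin{enumerate}
\item If $m\geq e(p+1)$, then $\irr(X)\geq q$.
\item If $e=1$, then $\irr(X)\geq\min(p,m-1)$.
\end{enumerate}
\end{thm}

\begin{proof}
In both cases $m\geq e+2$. Put $d=\irr(X)$. There is nothing to prove if $d\geq q$, so we assume that $d<q$. Since the characteristic is zero, there is a finite \'etale morphism $\phi\colon X'\to U$ of degree $d$ as in Proposition \ref{trace}.

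We construct a special point of $X'(K)$. The product of the norms of the elements $\sqrt[q]{a_i}\in L_i\otimes_FK$ is $\pm s\in\kappa^\times$. After multiplying the first of these elements by a suitable constant from $\kappa^\times$, the product becomes $1$. Taking the remaining coordinates equal to $1$, we get a point $y_0\in X(K)$ with $\{f_i(y_0)\}=\{a_i\}$ for all $i$. The points $y_0x^q$ with $x\in X(K)$ have the same property. They are Zariski dense in $X_K$, because the rational points of a torus over an infinite field are dense \cite[\S 18]{Borel} and the $q$-th power map is dominant. Choose such a point $y$ in $X'(K)$. Then $\alpha_j(y)=\theta$ for all $j$, so in Proposition \ref{values} we can take $c(y)=1$.

Let $u=\phi(y)$. The degrees of the closed points $P$ of $\phi_K^{-1}(u)$ add up to $d<q$. So Proposition \ref{values} applies to each of them, and
$$\sigma_j(u)=\Big(\sum_P\deg(P)\,c(P)^j\Big)\theta\qquad\text{for } 1\leq j\leq m-e-1\,.$$
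Let $c_1,\dots,c_d$ be the list in which each $c(P)$ is repeated $\deg(P)$ times. It contains the integer $1$. Since $m-e-1\leq m-2$ and $\delta(\theta)=\pm1$, Proposition \ref{trace} gives
$$c_1^j+\dots+c_d^j\equiv0\pmod q\qquad\text{for } 1\leq j\leq m-e-1\,.$$
We apply Lemma \ref{sums} with $J=m-e-1$. In the first case $J\geq ep-1$, so $d\geq q$, which contradicts our assumption. In the second case $J+1=m-1$, so $d\geq\min(p,m-1)$.
\end{proof}

\begin{thm}\label{main}
Let $z$ be a positive divisor of $n$, and let $q=p^e$, with $e\geq1$, be a prime power dividing $z$. Let $G=G_{n,z}\times\Gm^l$ with $l\geq0$.
\begin{enumerate}
\item If $n\geq e(p+1)q$, then $\Cay(G)\geq q$.
\item In all cases $\Cay(G)\geq\min(p,\,n/p-1)$.
\end{enumerate}
\end{thm}

\begin{proof}
For the second statement we replace $q$ by $p$. Put $m=n/q$. The hypothesis of the first statement implies $m\geq3$, and the second statement is trivial for $m\leq2$. So we assume that $m\geq3$.

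Consider the split torus
$$\widetilde T=\{(x_1,\dots,x_n,\lambda)\in\Gm^{n+1}\ :\ x_1\cdots x_n=\lambda^z\}\,,$$
on which the symmetric group $\mathfrak S_n$ acts by permuting the $x_i$. We embed $\Gm$ in $\widetilde T$ by $b\mapsto(b,\dots,b,b^{n/z})$ and put $T=\widetilde T/\Gm$. The subtorus $\lambda=1$ is the diagonal torus of $\SL_n$. It maps onto $T$ with kernel $\mu_{n/z}$. Hence $T$ is a maximal torus of $G_{n,z}$, with the natural action of the Weyl group $\mathfrak S_n$.

The \'etale $F$-algebra $L_1\times\dots\times L_m$ has degree $n$ and so defines an $\mathfrak S_n$-torsor over $F$. The twist of $\widetilde T$ by this torsor is $S_z$, and the twist of $T$ is $T'=S_z/\Gm$. By Hilbert's Theorem 90, the torus $S_z$ is birational to $T'\times\Gm$. Using Lemma \ref{twist}, we obtain
$$\irr(S_z\times\Gm^l)=\irr(T'\times\Gm^{l+1})\leq\irr(T'\times\Gm^l)\leq\Cay(G)\,.$$
It remains to apply Theorem \ref{tori}.
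\end{proof}

\section{Values of the Cayley degree}
\label{examples}

In this section we compare Theorem \ref{main} with the known upper bounds. We begin with the groups for which the two bounds coincide.

\begin{cor}\label{exact}
Let $G$ be a simple group of type $A_{n-1}$ whose center has order $q=p^e$, with $e\geq 1$. If $n\geq e(p+1)q$, then $\Cay(G)=q$. In particular, every prime power is the Cayley degree of a simple group.
\end{cor}

\begin{proof}
The map $[g]\mapsto \frac{n}{\tr g}\,g-1$ is an equivariant birational map from $\PGL_n$ to $\mathfrak{sl}_n$, with inverse $x\mapsto[1+x]$. Composing it with the isogeny $G\to\PGL_n$, as in \cite{LPR2}, we get $\Cay(G)\leq q$. The opposite inequality is Theorem \ref{main}.
\end{proof}

\begin{example}
Taking $q=3$, $4$, $5$ and the least $n$ allowed by Corollary \ref{exact}, we find
$$\Cay(\SL_{12}/\mu_4)=3\,,\qquad\Cay(\SL_{24}/\mu_6)=4\,,\qquad\Cay(\SL_{30}/\mu_6)=5\,.$$
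Some condition on $n$ is necessary. For $q=2$ our condition is $n\geq6$, and it cannot be weakened, since $\SL_4/\mu_2\simeq\mathrm{SO}_6$ has Cayley degree $1$.
\end{example}

\begin{example}
Let $m\geq e(p+1)$, and let $S$ be the multinorm torus
$$N_{L_1/F}(x_1)\cdots N_{L_m/F}(x_m)=1$$
over $F=k(a_1,\dots,a_m)$. We have $S\times\Gm=S_0$. Write $x_1$ in the basis of powers of $\sqrt[q]{a_1}$. The equation has degree $q$ in the first coordinate, so forgetting this coordinate gives a map of degree $q$ to an affine space. Together with Theorem \ref{tori}, this shows that
$$\irr(S\times\Gm^l)=q\qquad\text{for all } l\geq0\,.$$
Thus every prime power is also the degree of irrationality of an algebraic torus, and remains so after adding variables.
\end{example}

We turn to the special linear group $\SL_n=G_{n,n}$. Recall from \cite{LPR2} that its Cayley degree is at most $n-2$ for $n\geq3$.

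\begin{cor}\label{growth}
If $n=p^h$ with $h\geq1$, then
$$\Cay(\SL_n)>\frac{n}{p(p+1)h}\,.$$
In particular, $\limsup_{n\to\infty}\log\Cay(\SL_n)/\log n=1$.
\end{cor}

\begin{proof}
Let $b$ be the least integer with $p^b\geq h(p+1)$. Then $p^b<p(p+1)h$, so it suffices to show that $\Cay(\SL_n)\geq n/p^b$. This is clear if $b\geq h$. Otherwise put $e=h-b$ and $q=p^e$. We have $n/q=p^b\geq e(p+1)$, and Theorem \ref{main} gives $\Cay(\SL_n)\geq q=n/p^b$.
\end{proof}

\begin{cor}\label{density}
For $n\geq2$, let $P(n)$ be the largest prime factor of $n$. Then $\Cay(\SL_n)$ tends to infinity when $n/P(n)$ does. In particular, it tends to infinity along a set of integers of density one.
\end{cor}

\begin{proof}
Fix $B\geq2$ and suppose that $\Cay(\SL_n)\leq B$. We show that $n/P(n)$ is bounded in terms of $B$. If $P(n)>B$, the second part of Theorem \ref{main} gives $n/P(n)\leq B+1$. Assume now that $P(n)\leq B$. For each prime $p\leq B$, let $q_p=p^{e_p}$ be the least power of $p$ greater than $B$. If some $q_p$ divides $n$, the first part of Theorem \ref{main} gives $n<e_p(p+1)q_p$. If none does, then $n<\prod_{p\leq B}q_p$. This proves the first statement. The second one follows, because the primes have density zero, and hence so do the integers $n$ with $n/P(n)$ below any given bound.
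\end{proof}

\begin{rem}
Our results leave two questions open. When $z$ has several prime factors and $n$ is large, they only place $\Cay(G_{n,z})$ between the largest prime power dividing $z$ and $z$ itself, so Conjecture \ref{conj} is not proved in that case. Also, we do not know whether $\Cay(\SL_n)$ is unbounded as $n$ runs over the primes. For such $n$, Theorem \ref{main} gives no information.
\end{rem}

\end{document}
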